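\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{finalremarks}{Final Remarks}

\newcommand{\bz}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\mb}{\bar\mu}

\title{A short proof of the Mellor--Melvin formula\\
for triple linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mellor and Melvin showed how to read Milnor's triple linking number off any
three Seifert surfaces in general position. We give a short proof of their
theorem, with no restriction on the surfaces or on the pairwise linking
numbers. Two of the surfaces define a homomorphism from the link group to a
Heisenberg group, and the formula is the value of this homomorphism on the
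third component.

\medskip\noindent
\textbf{AMS Classification}\quad 57K10\\
\textbf{Keywords}\quad Milnor invariants, Seifert surfaces, Heisenberg group
\end{abstract}

\section{Introduction}

The triple linking numbers of an oriented link $L=L_1\cup\dots\cup L_\ell$ in
$S^3$ record the quadratic terms of its longitudes, written as words in its
meridians. We recall Milnor's definition \cite{milnor}.

Let $\pi=\pi_1(S^3-L)$ and $\pi^3=[\pi,[\pi,\pi]]$, and choose a positively
oriented meridian $m_p\in\pi$ for each component $L_p$. These meridians
generate $\pi/\pi^3$. For a word $u$ in them, let $\e_p(u)$ be the exponent sum
of $m_p$. For $p\ne q$, let $\e_{pq}(u)$ be the sum of the products $rs$ over
all pairs consisting of a letter $m_p^r$ of $u$ and a later letter $m_q^s$,
where $r,s=\pm1$. These two integers are the coefficients of $h_p$ and $h_ph_q$
in the Magnus expansion of $u$, obtained by putting $m_p=1+h_p$.

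Fix distinct indices $i,j,k$, and let $\delta\ge0$ be the greatest common
divisor of the three linking numbers among $L_i,L_j,L_k$. If the word $u$
represents a longitude $l_k$ of $L_k$ modulo $\pi^3$, then
\[
\mb_{ijk}=\e_{ij}(u)\ \in\ \bz/\delta\bz .
\]

Mellor and Melvin \cite{mm} expressed this number in terms of the way Seifert
surfaces for the three components intersect. They verify their formula for
surfaces that meet in disjoint clasps, by disentangling the surfaces with band
passes and using the link homotopy invariance and antisymmetry of $\mb_{ijk}$.
They then reduce arbitrary surfaces to that case with three kinds of finger
move. The aim here is to obtain the formula by a direct computation on the
given surfaces, which needs none of these steps.

The ingredients have a long history. When the linking numbers vanish, Cochran
\cite{cochran} computes $\mb_{ijk}$, up to sign, by linking $L_k$ with the
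closed curve in which the other two surfaces meet. This is a geometric form of
the Massey product description of Turaev \cite{turaev} and Porter
\cite{porter}; a chain-level treatment is given in \cite{hkt}. The use of
unipotent matrix groups for such invariants goes back to Dwyer \cite{dwyer}
and Murasugi \cite{murasugi}. Closest to our argument is the idea, due to Hain
\cite{hain} and developed in \cite{gosw,fgksw}, of counting the ordered
intersections of a loop with two surfaces and restoring homotopy invariance
with a correction surface. What we add is an explicit cycle modulo $\delta$
that supplies the correction for arbitrary linking numbers, and whose three
parts give three of the four terms in the formula.

\begin{remark}
The \emph{Heisenberg group} $H$ is the set $(\bz/\delta\bz)^3$ with product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
The element $z=(0,0,1)$ is central, and every commutator in $H$ is a power of
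$z$. Let $\theta$ be the homomorphism from the free group on $m_1,\dots,m_\ell$
to $H$ that sends $m_i$ to $(1,0,0)$, $m_j$ to $(0,1,0)$, and the other
generators to the identity. Multiplying out a word $u$ letter by letter gives
\[
\theta(u)=\bigl(\e_i(u),\,\e_j(u),\,\e_{ij}(u)\bigr).
\]
In particular $\theta(m_im_jm_i^{-1}m_j^{-1})=z$.
\end{remark}

\section{The formula for $\mb_{ijk}$}

Let $F=(F_i,F_j,F_k)$ be oriented Seifert surfaces for $L_i,L_j,L_k$ in general
position. Thus the surfaces and their boundaries meet transversely, and the
boundary of each surface misses the intersection of the other two. Write $n_p$
for the positive unit normal of $F_p$. A curve crosses $F_p$ positively when it
passes to the side toward which $n_p$ points, and the signed number of
crossings of a loop with $F_p$ is its linking number with $L_p$.

Give each point of $F_i\cap F_j\cap F_k$ the sign of $(n_i\times n_j)\cdot n_k$,
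and let $t_{ijk}(F)\in\bz$ be the sum of these signs.

For each $r\in\{i,j,k\}$, pick a basepoint $o_r\in L_r$ off the other two
surfaces. Travel once around $L_r$ from $o_r$, writing $m_p^{\pm1}$ at each
crossing of sign $\pm1$ with $F_p$, $p\neq r$. Call the resulting word $w_r$,
and put
\[
e_{pqr}=\e_{pq}(w_r),\qquad m_{ijk}(F)=e_{ijk}+e_{jki}+e_{kij}.
\]

\begin{example}
Realize the Borromean rings as three ellipses in the coordinate planes of
$\mathbb R^3$. Span them by flat disks $F_1,F_2,F_3$, with normals the standard
basis vectors. Each ellipse pierces only one of the other disks, so
$m_{123}(F)=0$. The origin is the only triple point, and $t_{123}(F)=1$. The
theorem below gives $\mb_{123}=-1$.
\end{example}

\begin{thm}[Mellor--Melvin \cite{mm}]
$(1)$ Every such $F$, with any basepoints, satisfies
\[
\mb_{ijk}\equiv m_{ijk}(F)-t_{ijk}(F)\pmod\delta .
\]
$(2)$ Some $F$ has $t_{ijk}(F)=0$, and for it
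$\mb_{ijk}\equiv m_{ijk}(F)\pmod\delta$.

\smallskip\noindent
$(3)$ Some $F$ has $m_{ijk}(F)\equiv0$, and for it
$\mb_{ijk}\equiv-t_{ijk}(F)\pmod\delta$.
\end{thm}

Here is the plan. The crossings of a loop with $F_i$ and $F_j$ spell a word,
which changes by a commutator when the loop passes through $F_i\cap F_j$. We
close up $F_i\cap F_j$ to a cycle $Z$ modulo $\delta$. The linking number of
the loop with $Z$ changes at the same moments, and in $H$ the two changes
cancel. This gives a homomorphism to $H$, and (1) follows on evaluating it on
$L_k$ in two ways. For (2) and (3) it is then enough to change $t_{ijk}$ by
$\pm1$ at will.

\section{Proof of the theorem}

Orient the compact $1$-manifold $C=F_i\cap F_j$ by $n_i\times n_j$. Its
endpoints are the points $x\in L_i\cap F_j$ and $y\in L_j\cap F_i$. Let $s(x)$
and $s(y)$ be the signs of these crossings. Following the orientation of the
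link, let $\alpha_x$ be the arc of $L_i$ from $x$ to $o_i$, and let $\beta_y$
be the arc of $L_j$ from $o_j$ to $y$. Define the $1$-chain
\[
Z=C-\sum_x s(x)\,\alpha_x-\sum_y s(y)\,\beta_y .
\]

\begin{lemma}
$Z$ is a cycle modulo $\delta$, and
$Z\cdot F_k=t_{ijk}(F)-e_{jki}-e_{kij}$.
\end{lemma}

\begin{proof}
If $\tau$ is the tangent vector of $L_i$ at $x$, then $n_i\times\tau$ points
into $F_i$, and $(n_i\times n_j)\cdot(n_i\times\tau)=n_j\cdot\tau$. So an arc
of $C$ starts at $x$ if $s(x)=1$, and ends there if $s(x)=-1$. Exchanging $i$
and $j$ reverses $C$, so the opposite rule holds at $y$. Hence
$\partial C=\sum s(y)\,y-\sum s(x)\,x$, and
\[
\partial Z=\sum_y s(y)\,o_j-\sum_x s(x)\,o_i
=\lk(L_i,L_j)\,(o_j-o_i)\equiv0\pmod\delta .
\]

By the choice of orientation, $C\cdot F_k=t_{ijk}(F)$. The number
$\alpha_x\cdot F_k$ is the exponent sum of $m_k$ in the part of $w_i$ after the
letter $m_j^{s(x)}$ written at $x$. Therefore
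$\sum s(x)\,\alpha_x\cdot F_k=\e_{jk}(w_i)=e_{jki}$. In the same way,
$\beta_y\cdot F_k$ is the exponent sum of $m_k$ in the part of $w_j$ before the
letter $m_i^{s(y)}$, so $\sum s(y)\,\beta_y\cdot F_k=\e_{ki}(w_j)=e_{kij}$.
\end{proof}

Let $X=S^3-(L_i\cup L_j)$, with basepoint $o_k$. A loop $\gamma$ in $X-C$
misses $Z$, so it has a linking number $\lk(Z,\gamma)\in\bz/\delta\bz$, the
intersection number of $Z$ with any $2$-chain in $S^3$ bounded by $\gamma$. If
$\gamma$ is based and transverse to $F_i$ and $F_j$, its crossings with these
two surfaces also spell a word $w(\gamma)$ in $m_i$ and $m_j$.

\begin{lemma}
The rule $\rho(\gamma)=\theta(w(\gamma))\,z^{-\lk(Z,\gamma)}$ defines a
homomorphism $\rho\colon\pi_1(X)\to H$.
\end{lemma}

\begin{proof}
In $X-C$, the surfaces $F_i$ and $F_j$ are disjoint, two-sided, properly
embedded and without boundary. A generic based homotopy there changes
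$w(\gamma)$ only by inserting or deleting adjacent inverse letters. So both
factors of $\rho$ are homomorphisms on $\pi_1(X-C)$. The second is central, so
their product is a homomorphism too.

By transversality, $\pi_1(X)$ is the quotient of $\pi_1(X-C)$ by the normal
closure of the meridians of $C$. We check that $\rho$ kills them. Near an
interior point of $C$, take oriented coordinates in which $F_i=\{x_1=0\}$ and
$F_j=\{x_2=0\}$, with positive sides $x_1>0$ and $x_2>0$. Then $C$ is the
positively directed $x_3$-axis. Consider a small counterclockwise circle about
the origin of the $x_1x_2$-plane, starting in the quadrant $x_1,x_2<0$. It
spells $m_im_jm_i^{-1}m_j^{-1}$, and it bounds a disk that meets $Z$ once,
positively. Joining it to the basepoint only conjugates the word, so $\rho$
takes it to $z\,z^{-1}=1$.
\end{proof}

\begin{proof}[Proof of $(1)$]
Pull $\rho$ back to $\pi$ by the inclusion $S^3-L\subset X$, using any path
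between the basepoints. The first two coordinates of $\rho$ are the linking
numbers with $L_i$ and $L_j$, so $\rho(m_i)=\theta(m_i)z^a$ and
$\rho(m_j)=\theta(m_j)z^b$ for some $a$ and $b$. The other meridians are
trivial in $X$. Also $\rho(\pi^3)=1$, since commutators in $H$ are central. So
if $u$ represents $l_k$ modulo $\pi^3$, then
\[
\rho(l_k)=\theta(u)\,z^{a\e_i(u)+b\e_j(u)}=(0,0,\mb_{ijk}),
\]
because $\e_i(u)=\lk(L_i,L_k)$ and $\e_j(u)=\lk(L_j,L_k)$ vanish modulo
$\delta$.

In $\pi_1(X)$ the longitude $l_k$ is conjugate to the loop $L_k$ itself. As
$\rho(l_k)$ is central, it equals $\rho(L_k)$. But $L_k$ misses $C$, spells
$w_k$ and bounds $F_k$. The third coordinate of $\rho(L_k)$ is therefore
$e_{ijk}-Z\cdot F_k$, and Lemma 1 gives
\[
\mb_{ijk}\equiv e_{ijk}+e_{jki}+e_{kij}-t_{ijk}(F)\pmod\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(2)$ and $(3)$]
We show that every integer occurs as $t_{ijk}(F)$. In view of (1), the value
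$0$ then gives (2), and any value congruent to $-\mb_{ijk}$ gives (3).

Start with connected surfaces such that $L_i$ meets $F_k$, pushing a finger of
$F_k$ across $L_i$ if necessary. A point of $L_i\cap F_k$ is an endpoint of the
$1$-manifold $D=F_i\cap F_k$. A small sphere $S$ around this point misses $F_j$
and meets $D$ exactly once. Orient $S$ as you wish. Since $F_j$ does not
separate $S^3$, an arc can be run from the outside of $S$ to either side of
$F_j$, with its interior missing both surfaces. Choose the side for which a
tube along the arc matches the orientations of $S$ and $F_j$. A generic arc
misses $D\cup L$, so a thin tube does too. Tubing $S$ to $F_j$ now gives a new
Seifert surface for $L_j$, with all the old triple points and exactly one more.
The sign of the new one is set by the orientation of $S$. Thus $t_{ijk}$ can be
raised or lowered by $1$, as often as desired.
\end{proof}

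\begin{finalremarks}
(1) The proof uses no property of $\mb_{ijk}$ beyond its definition. One side
of the formula involves only the meridians and the word $u$, and the other only
the surfaces and basepoints. So the proof also shows that neither side depends
on these choices modulo $\delta$.

\smallskip
(2) Tubing on the sphere $S$ is a variant of the second finger move of
\cite{mm}, but its effect on the words $w_r$ never has to be examined. The
proof in \cite{mm} also puts the surfaces into two normal forms, which realize
parts (2) and (3). These normal forms are not part of the theorem, and we have
neither used nor reproved them.

\smallskip
(3) Davis, Nagel, Orson and Powell \cite{dnop} use the integers
$m_{ijk}(F)-t_{ijk}(F)$, for all triples of components at once, to define an
invariant with smaller indeterminacy. Their refinement is not treated here.
\end{finalremarks}

\end{document}
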